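\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\slt}{\mathfrak{sl}(2,\R)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}
\title{Essential symmetries of conformal geometries of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the analogue of the Bilyalov--Defrise-Carter theorem in all signatures $(2,q)$, $q\geq 2$. Near a generic point of a non-flat conformal structure, all conformal Killing fields are homotheties of one metric in the class, with exactly one exception. The exception is a homogeneous four-dimensional geometry. We also find all four-dimensional structures of split signature whose local conformal algebra is essential on an open set. Generically they form two families and two isolated geometries.
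\end{abstract}
\maketitle

\section{Introduction}

Let $[g]$ be a smooth conformal structure on a manifold $M$ of dimension $n\geq 4$, and let $\fk_x$ be the Lie algebra of germs of conformal Killing fields at $x\in M$. This algebra is \emph{essential} if no metric in $[g]$ defined near $x$ has all elements of $\fk_x$ as Killing fields. It is \emph{homothetic} if some metric in $[g]$ defined near $x$ has all of them as infinitesimal homotheties.

For Lorentzian four-manifolds, both properties are described by the theorem of Bilyalov and Defrise-Carter, \cite{Bi,DC}; see \cite{HS} for the regularity assumptions it needs. At a generic point of a structure that is not conformally flat, $\fk_x$ is homothetic, and it is essential only for plane waves. The corresponding results for homogeneous and locally homogeneous Lorentzian structures of any dimension are in \cite{AG,LMZ}. In higher index there are essential examples, even compact ones, \cite{Fr}, and partial results on homogeneous structures, \cite{RSC,NST}. To our knowledge, neither half of the theorem has been decided there, even in dimension four.

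We decide the first half in all signatures $(2,q)$. No homogeneity or analyticity is assumed.

\begin{thm}\label{main1}
Let $(M,[g])$ have signature $(2,q)$, $q\geq2$. Every point $x$ of an open dense subset of $M$ satisfies one of the following.
\begin{enumerate}
\item The structure is conformally flat near $x$.
\item The algebra $\fk_x$ is homothetic.
\item We have $q=2$, and near $x$ the structure is isomorphic to the conformal class of
\[
g_D=dx\,dt+(dy+t\,dx)(dz+x\,dy).
\]
\end{enumerate}
The metric $g_D$ is homogeneous, its conformal algebra is $\slt\ltimes\mathfrak{heis}_3$, and it satisfies neither (1) nor (2) at any point.
\end{thm}

We decide the second half in the remaining four-dimensional signature.

\begin{thm}\label{main2}
Let $(M,[g])$ have signature $(2,2)$. For $x$ in an open dense subset of $M$, the algebra $\fk_x$ is essential if and only if $[g]$ is represented near $x$ by one of the metrics
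\begin{align*}
g_A&=du\,dv+dy_1\,dy_2+Q_u(y_1,y_2)\,du^2,\\
g_B&=\vartheta^1dp_1+\vartheta^2dp_2,\\
g_C&=e^{-z}dx\,dt+e^{z}(dy-\tfrac12y^2dx)(dz+y\,dx),\\
g_D&=dx\,dt+(dy+t\,dx)(dz+x\,dy).
\end{align*}
Here $Q_u$ is any smooth family of quadratic forms, and $\vartheta^1,\vartheta^2$ is any coframe on a surface with coordinates $x_1,x_2$. The classes of $g_C$ and $g_D$ are not locally isomorphic to each other or to the class of any $g_A$ or $g_B$.
\end{thm}

For locally homogeneous structures, both theorems therefore hold at every point. The metrics $g_A$ are plane waves, and the metrics $g_B$ are Riemann extensions in the sense of \cite{PW}. The metrics $g_C$ and $g_D$ are half conformally flat and have null Killing fields, so they lie in the large class described in \cite{DW}. What is new is that the list is complete and that $g_D$ is the only exception. We make no claim about index three or more.

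In Section \ref{s2} we describe $\fk_x$ by algebraic data at a single point, as in \cite{KT,GZ}. We then reduce the homothety question to the existence of a certain element of the isotropy algebra, and we exhibit such an element for $g_D$. In Section \ref{s3} we show that this element forces $n=4$. In Section \ref{s4} we treat dimension four and prove both theorems. The technique of grading the symmetry algebra by an essential isotropy element is used in the Lorentzian case in \cite{AG}.

\subsection*{Notation}
We write $n=m+4$ and $T=\R^{2,m+2}$. We use the grading
\[
\fg=\mathfrak{so}(3,m+3)=T\oplus\fg_0\oplus\fp_+,\qquad \fg_0=\mathfrak{co}(T),\qquad \fp=\fg_0\oplus\fp_+.
\]
For $A\in\fp$, we denote by $\bar A$ its component in $\fg_0$ and put $\chi(A)=\frac1n\tr\bar A$.

We fix a decomposition $T=\langle\xi_-,\xi_+\rangle\oplus\langle\eta_-,\eta_+\rangle\oplus\R^m$ into orthogonal summands. Here $\R^m$ is Euclidean, the vectors $\xi_\pm,\eta_\pm$ are null, and $\langle\xi_-,\xi_+\rangle=\langle\eta_-,\eta_+\rangle=1$ for the scalar product. Let $\fd\subset\fg_0$ be the three-dimensional algebra of elements that are diagonal in an adapted basis. The vectors $\xi_\pm$ and $\eta_\pm$ have weights $\pm\varepsilon_1$ and $\pm\varepsilon_2$ for $\mathfrak{so}(T)$.

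An element $X\in\fp$ is \emph{hyperbolic} if $\ad X$ is diagonalizable over $\R$ on $\fg$. Every such element is conjugate to an element of $\fd$ under the parabolic group $P$. We call the eigenvalues of $\ad X$ \emph{degrees}.

\section{Symmetry algebras of conformal structures}\label{s2}

\subsection{Description by the Cartan connection}
Let $(\mathcal G\to M,\omega)$ be the normal Cartan geometry of $[g]$, \cite[Section 1.6]{CS}. Its curvature function $\kappa$ has values in $\wedge^2(\fg/\fp)^*\otimes\fp$. The $\fg_0$-component of $\kappa$ is the Weyl tensor $W$. The $\fp_+$-component is the Cotton--York tensor. Since $n\geq4$, the Bianchi identity expresses the latter linearly in the derivatives $\omega^{-1}(\xi)W$, $\xi\in T$.

Fix $u\in\mathcal G$ over $x$. Conformal Killing fields lift to $\mathcal G$, and evaluation of $\omega_u$ on the lifts identifies $\fk_x$ with a subspace $\fk\subset\fg$. Minus the bracket of vector fields becomes
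\[
[A,B]_\kappa=[A,B]-\kappa_u(A,B),
\]
see \cite{Cap}. The isotropy algebra is $\fh=\fk\cap\fp$, and $[A,B]_\kappa=[A,B]$ for $A\in\fh$. The field $Y$ corresponding to $A\in\fh$ has linearization $\bar A$ and satisfies $L_Yg=2\chi(A)g$ at $x$.

Let $\fa\subset\fg_0$ be the annihilator of $W=W(u)$, so that $\bar\fh\subset\fa$. If we view $W$ as a covariant $4$-tensor, then $A\in\fa$ means
\begin{equation}\label{inv}\tag{Inv}
\sum_{i=1}^4W(v_1,\dots,Av_i,\dots,v_4)=2\chi(A)\,W(v_1,\dots,v_4).
\end{equation}
We will repeatedly use that, in a finite-dimensional $\slt$-module, a vector killed by the lowering operator has no component of positive weight. Part (1) of the next lemma is known, cf.\ \cite{KT}.

\begin{lem}\label{basic}
Suppose $W\neq0$.
\begin{enumerate}
\item The map $\fh\to\fg_0$, $A\mapsto\bar A$, is injective.
\item If $\fk\cap(T\oplus\fa)$ projects onto $T$, then $\fa\subset\fh$.
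\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\neq Z\in\fh\cap\fp_+$. The functions $\omega^{-1}(\xi)W$ are invariant under symmetries, and $\omega^{-1}(Z)W\equiv0$. Hence $[Z,\xi]\in\fa$ for all $\xi\in T$. Up to a constant, $[Z,\xi]$ is the map
\[
A_\xi(v)=\langle z,\xi\rangle v+\langle z,v\rangle\xi-\langle\xi,v\rangle z,
\]
where $z\in T$ is dual to $Z$. If $z$ is not null, then $A_z$ is a non-zero multiple of the identity, so $W=0$.

If $z$ is null, take a null $\xi$ with $\langle z,\xi\rangle=1$ and a non-null $y$ orthogonal to $z$ and $\xi$. Then $A_y$ is the lowering operator of an $\slt$-triple with neutral element $2(A_\xi-\id)$. By \eqref{inv}, $W$ has weight $4$ and is killed by $A_y$. So again $W=0$.

(2) Put $\fk'=\fk\cap(T\oplus\fa)$. If $\xi+A\in\fk'$, then the derivatives of $W$ at $u$ along $\omega^{-1}(\xi+A)$ and $\omega^{-1}(A)$ vanish. So $\omega^{-1}(\xi)W=0$ at $u$ for all $\xi\in T$, and $\kappa_u=W$.

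Take the bracket of two elements of $\fk'$ and subtract an element of $\fk'$ with the same $T$-component. The result lies in $\fh\cap\fg_0\subset\fa$, which shows that $W$ has values in $\fa$. Thus $T\oplus\fa$ is closed under $[\ ,\ ]_\kappa$. It is a Lie algebra by the first Bianchi identity and the $\fa$-invariance of $W$, and $\fk'$ is a transitive subalgebra.

We now use \cite[Theorem 3.1]{GZ} and its proof, for the prolongation connection of \cite{Cap}. It says that, on a geometry homogeneous under $\fk'$, the local conformal Killing fields form the largest subspace of $\fg$ which is invariant under the operators $[A,\cdot\,]_\kappa$, $A\in\fk'$, and on which these operators define a representation. The subspace $T\oplus\fa$ has both properties, so $T\oplus\fa\subset\fk$.
\end{proof}

\subsection{Regular points and homotheties}
By \cite[Theorem 2]{Pe}, there are an integer $r$ and an open dense set $\Omega\subset M$ with the following property. Over $\Omega$, an element $A\in\fg$ lies in $\fk$ as soon as $\omega^{-1}(A)$ annihilates, at $u$, the function $\kappa$ and its derivatives of order at most $r$. For $A\in\fp$, this says that $A$ annihilates a vector in an algebraic representation of $P$. So $\fh$ is the Lie algebra of a real algebraic subgroup of $P$. In particular, it contains the nilpotent, elliptic and hyperbolic parts of its elements.

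\begin{dfn}
A point $x\in\Omega$ is \emph{regular} if $W(x)\neq0$ and both $\dim\fk_y$ and the dimension of the orbit of $\fk_y$ are constant for $y$ near $x$.
\end{dfn}

Both dimensions are bounded and lower semicontinuous. So the regular points form an open dense subset of $\{W\neq0\}$. Near a regular point, $\fk$ is a fixed Lie algebra of vector fields whose orbits form a foliation. The first integrals of this foliation show that $\fh$ acts trivially on the normal space of the orbit. Thus, for hyperbolic $X\in\fh$,
\begin{equation}\label{orb}\tag{Orb}
\text{each vector of $T$ of degree $d\neq0$ lifts to an element of $\fk$ of degree $d$.}
\end{equation}
For a field $Y\in\fk$ with $Y(y)=0$, we write $\chi_y(Y)$ for the value of $\chi$ at $y$.

\begin{lem}\label{scale}
Let $x$ be regular and let $c$ be a character of $\fk$. Suppose that $c(Y)=\chi_y(Y)$ whenever $y$ is near $x$ and $Y(y)=0$. Then some $\hat g\in[g]$ near $x$ satisfies $L_Y\hat g=2c(Y)\hat g$ for all $Y\in\fk$.
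\end{lem}

\begin{proof}
Write $L_Yg=2\varphi_Yg$. The fields $Y+(c(Y)-\varphi_Y)\partial_\tau$ on $M\times\R$ form a Lie algebra, and each vanishes exactly where $Y$ does. So they span an involutive distribution of constant rank that does not contain $\partial_\tau$. This distribution has a local first integral with non-zero $\tau$-derivative. A level set of it is a graph $\tau=f$ with $Yf=c(Y)-\varphi_Y$. Take $\hat g=e^{2f}g$.
\end{proof}

Let $c_1,\dots,c_N$ be the characters of $\fk$ given by the traces on the composition factors of its adjoint representation.

\begin{dfn}
An \emph{obstruction} at a regular point is a hyperbolic element $X\in\fh$ with $\chi(X)=1$ and $c_j(X)=0$ for all $j$.
\end{dfn}

\begin{prop}\label{crit}
Let $U$ be an open set of regular points, none of which has an obstruction. Then $\fk_x$ is homothetic for all $x$ in an open dense subset of $U$.
\end{prop}

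\begin{proof}
The claim is local, so we may assume that $\fk$ is a fixed algebra on $U$. Let $y\in U$, and let $\ft\subset\fh$ be the Lie algebra of a maximal split torus of the isotropy at $y$. The characters $\chi$ and $c_j$ of $\fh$ are traces on subquotients of $\fg$, up to a factor. So they vanish on nilpotent and elliptic elements. Every hyperbolic element is conjugate into $\ft$, so these characters are determined by their restrictions to $\ft$.

As there is no obstruction, $\chi|_\ft$ is a real linear combination of the $c_j|_\ft$. The forms $n\chi|_\ft$ and $c_j|_\ft$ lie in the character lattice of the torus, so the coefficients can be chosen rational.

For a rational combination $c$ of the $c_j$, let $U_c$ be the set of $y\in U$ at which $c=\chi_y$ on the isotropy algebra. These countably many sets cover $U$. They are closed, because the isotropy algebras form a vector bundle. By Baire's theorem their interiors have dense union, and Lemma \ref{scale} applies there.
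\end{proof}

\subsection{Symmetries of the metrics $g_C$ and $g_D$}\label{ex}
Both metrics have the form $\theta^1\theta^4+\theta^2\theta^3$ with $\theta^4=dt$. For $g_C$ we take
\begin{gather*}
\theta^1=e^{-z}dx,\quad\theta^2=e^z(dy-\tfrac12y^2dx),\quad\theta^3=dz+y\,dx,\\
d\theta^1=\theta^1\wedge\theta^3,\quad d\theta^2=\theta^3\wedge\theta^2,\quad d\theta^3=\theta^2\wedge\theta^1.
\end{gather*}
For $g_D$ we take
\begin{gather*}
\theta^1=dx,\quad\theta^2=dy+t\,dx,\quad\theta^3=dz+x\,dy,\\
d\theta^1=0,\quad d\theta^2=\theta^4\wedge\theta^1,\quad d\theta^3=\theta^1\wedge\theta^2.
\end{gather*}
So the metrics are locally left-invariant on $SL(2,\R)\times\R$ and on the Engel group, respectively. In both cases the field
\[
X_0=2(-x\partial_x+y\partial_y+2t\partial_t)
\]
vanishes at the origin and scales $\theta^1,\dots,\theta^4$ with weights $-2,2,0,4$. Hence $L_{X_0}g=2g$, and the conformal algebras are essential.

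\begin{lem}\label{exc}
The conformal algebra of $g_D$ contains $\slt\ltimes\mathfrak{heis}_3$ and is nowhere homothetic.
\end{lem}

\begin{proof}
The fields
\[
Y_1=\partial_x-y\partial_z,\qquad Y_2=\partial_y,\qquad \partial_z=[Y_1,Y_2],\qquad Y_+=\partial_t-x\partial_y+\tfrac12x^2\partial_z
\]
preserve the coframe. Put $Y_-=y\partial_x+t^2\partial_t-(t+\tfrac12y^2)\partial_z$. Its Lie derivative maps $\theta^1,\dots,\theta^4$ to $dy,\ t\theta^2,\ -dt,\ 2t\,dt$, so $L_{Y_-}g_D=t\,g_D$. The fields $Y_\pm$ generate $\slt$, which acts on $\langle Y_1,Y_2\rangle$ by the standard representation. Moreover,
\[
\tfrac12X_0=[Y_+,Y_-]+[Y_1,Y_2].
\]
A commutator of homotheties is a Killing field. But $\chi(X_0)=1$ at the origin, so $X_0$ is not Killing for any metric in the class near the origin. Homogeneity gives the claim at all points.
\end{proof}

\section{Obstructions in index two}\label{s3}

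\subsection{Weights of the Weyl tensor}
We work at a regular point. Let $X\in\fh$ be hyperbolic with $\chi(X)=1$. We choose $u$ so that $X\in\fd$ and
\[
X\xi_\pm=(1\pm a)\xi_\pm,\qquad X\eta_\pm=(1\pm b)\eta_\pm,\qquad X|_{\R^m}=\id,\qquad a\geq b\geq0.
\]
The degrees on $\fg_0$ are $0$, the degrees $\pm a,\pm b$ of the $m$-dimensional root spaces of $\pm\varepsilon_1,\pm\varepsilon_2$, and the degrees $\pm a\pm b$ of the one-dimensional root spaces of $\pm\varepsilon_1\pm\varepsilon_2$. We write $\fh_d$ for the part of $\fh$ of degree $d$. By Lemma \ref{basic} and \eqref{orb}, the non-zero degrees on $\fk$ are those on $T$ together with those on $\bar\fh\subset\fg_0$, counted with multiplicity.

Consider a component of $W$ in an adapted basis. We say it has \emph{type} $(k,l)$ if $\xi_-$ occurs $k$ more times than $\xi_+$ among its arguments, and $\eta_-$ occurs $l$ more times than $\eta_+$. By the symmetries of $W$ and \eqref{inv}, the types of non-zero components satisfy
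\begin{equation}\label{wt}\tag{Wt}
ka+lb=2,\qquad |k|,|l|\leq2.
\end{equation}

\begin{lem}\label{low}
If $\bar\fh$ contains a non-zero root vector for $-\varepsilon_1$, $-\varepsilon_2$ or $-\varepsilon_1-\varepsilon_2$, then all non-zero components of $W$ satisfy $k\leq0$, $l\leq0$ or $k+l\leq0$, respectively.
\end{lem}

\begin{proof}
A component of type $(k,l)$ has weight $k\varepsilon_1+l\varepsilon_2$. The root vector is the lowering operator of an $\slt$-triple whose neutral element is the coroot of $\varepsilon_1$, $\varepsilon_2$ or $\varepsilon_1+\varepsilon_2$.
\end{proof}

\subsection{Reduction to dimension four}

\begin{prop}\label{red}
If a regular point has an obstruction, then $n=4$. Moreover, there is an obstruction with degrees $-2,0,2,4$ on $T$ and with $\fh_{-4}\neq0$.
\end{prop}

\begin{proof}
Let $X$ be an obstruction. By \cite{Mo}, the semisimple derivation $\ad X$ preserves some Levi factor $\fs$ of $\fk$. Write $X=H+R$ with $H\in\fs$ and $R$ in the radical $\mathfrak r$. Then $R$ commutes with $\fs$, and $H$ is diagonalizable over $\R$ in every representation of $\fs$. So $R=X-H$ is diagonalizable over $\R$ on $\fk$.

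The ideal $[\fk,\mathfrak r]$ acts trivially on each composition factor. By Schur's lemma $R$ acts there as a scalar, and this scalar is zero because $c_j(R)=c_j(X)=0$. So $R$ is central, and the degrees on $\fk$ are the eigenvalues of $H$.

\smallskip\noindent{\bf (1)} \emph{We may assume $a=1$ or $b=1$.}
Otherwise $0$ is not a degree on $T$. Then $\fk$ is transitive and the centralizer of $X$ lies in $\fh$. The central element $R\in\fh$ acts trivially on $T=\fk/\fh$, so $\chi(H)=1$.

A maximal split abelian subalgebra of $\fs$ containing $H$ lies in $\fh$ and is spanned by coroots. So some coroot has $\chi\neq0$. Replace $X$ by the normalized hyperbolic part of this coroot. It is again an obstruction, and its spectrum on $\fk$ is symmetric about $0$. Hence $-1-a$ is a degree on $\fk$. All degrees on $T\oplus\fg_0$ other than $-a-b$ are at least $-a$, so $b=1$.

\smallskip\noindent{\bf (2)} \emph{The case $a=1$ is impossible.}
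The trace of $X$ is $0$ on $\fk$ and $m+4$ on $T$. So the absolute values of the negative degrees on $\fh$ add up to at least $m+4$. The roots $-\varepsilon_1\pm\varepsilon_2$ together contribute at most $2$. The root $-\varepsilon_1$ contributes at most $m$, and $-\varepsilon_2$ at most $mb$. This excludes $b=0$.

If $0<b<1$, we need $\fh_{-1}\neq0$, and $\bar\fh_{-1}$ lies in the root space of $-\varepsilon_1$. Lemma \ref{low} gives $k\leq0$, which contradicts \eqref{wt}.

If $b=1$, we need $\dim\fh_{-1}\geq m+2$. Then $\bar\fh_{-1}$ meets the root spaces of both $-\varepsilon_1$ and $-\varepsilon_2$. So $k,l\leq0$, which again contradicts \eqref{wt}.

From now on $a>b=1$. The negative degrees on $\fk$ belong to the list
\begin{equation}\label{neg}\tag{Neg}
-1,\qquad 1-a,\qquad -a,\qquad -1-a.
\end{equation}
The degrees $-a$ and $-1-a$ can only come from the roots $-\varepsilon_1$ and $-\varepsilon_1-\varepsilon_2$. For $a\neq2$, the degree $-1$ can only come from $-\varepsilon_2$.

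\smallskip\noindent{\bf (3)} \emph{The spectrum of $X$ on $\fk$, with multiplicities, is symmetric about $0$.}
Suppose a restricted root of $\fs$ vanishes on $H$. Then the centralizer of $X$ contains a copy of $\slt$. The degree $0$ part of $T$ is a line, so this copy meets $\fh_0$ in dimension at least two. This is impossible, because $\fh_0$ embeds in $\fd\oplus\mathfrak{so}(m)$, which has no non-abelian two-dimensional subalgebra. So $H$ lies in an open Weyl chamber.

If the longest element of the restricted Weyl group maps $H$ to $-H$, we are done. Otherwise the restricted root system has a component of type $A$, $D$ or $E_6$ whose simple roots do not all take the same value on $H$. Two adjacent simple roots then take different values $d,d'>0$. So $-d,-d',-d-d'$ are three distinct members of \eqref{neg}.

They are not $-1,1-a,-1-a$, since $1+(a-1)\neq1+a$. So $-a$ is one of them. Lemma \ref{low} gives $k\leq0$, and \eqref{wt} gives $(k,l)=(0,2)$. By Lemma \ref{low} again, $-1-a$ is not a degree. So the three degrees are $-1,1-a,-a$, and $a\neq2$. But now the degree $-1$ gives $l\leq0$, a contradiction.

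\smallskip\noindent{\bf (4)} \emph{We have $a=3$.}
By (3), $-1-a$ is a degree, so $k+l\leq0$. Then \eqref{wt} gives $k(a-1)\geq2$. In particular $k>0$, and $-a$ is not a degree. By (3), $-2$ is also a degree, and \eqref{neg} leaves only $1-a=-2$. Thus $a=3$ and $\fh_{-4}\neq0$, and all non-zero components of $W$ have type $(1,-1)$.

\smallskip\noindent{\bf (5)} \emph{We have $m=0$.}
The tensor $W$ is determined by
\[
\rho=W(\xi_-,\eta_+,\xi_-,\xi_+),\quad \sigma=W(\xi_-,\eta_+,\eta_+,\eta_-),\quad B(y,y')=W(\xi_-,y,\eta_+,y'),
\]
where $y,y'\in\R^m$. Indeed, the Bianchi identity gives $W(\xi_-,\eta_+,y,y')=B(y,y')-B(y',y)$.

The space $\bar\fh_{-4}$ contains the map $\xi_+\mapsto\eta_-$, $\eta_+\mapsto-\xi_-$. Equation \eqref{inv} on $(\xi_-,\eta_+,\eta_+,\xi_+)$ gives $\rho=\sigma$.

By (3), the degree $-1$ has multiplicity at least $m$. So $\bar\fh$ contains, for every $y\in\R^m$, the map $\eta_+\mapsto y$, $y'\mapsto-\langle y,y'\rangle\eta_-$. Equation \eqref{inv} on $(\xi_-,\eta_+,\eta_+,y')$ gives
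\[
2B(y,y')-B(y',y)=\sigma\langle y,y'\rangle,
\]
so $B=\sigma\langle\ ,\ \rangle$. Finally, the trace of $W(\xi_-,\cdot\,,\eta_+,\cdot\,)$ vanishes:
\[
0=-\rho+\sigma+\tr B=m\sigma.
\]
Since $W\neq0$, we have $\sigma\neq0$, and so $m=0$.
\end{proof}

\section{Essential structures in dimension four}\label{s4}

\subsection{The two curvature types}\label{types}
Let $n=4$. We identify $\fg$ with $\mathfrak{sl}(4,\R)$ and denote the matrix units by $E_{ij}$. Then $\fp_+$ is the upper right $2\times2$ block. The space $T$ is the lower left block, with the determinant as quadratic form and with the basis
\[
e_1=E_{31},\qquad e_2=E_{41},\qquad e_3=E_{32},\qquad e_4=E_{42}.
\]
We have $W=W^++W^-$, where $W^+$ has values in the upper left copy of $\slt$ and $W^-$ in the lower right one. Also $W^-(e_1,e_2)=0$.

We work at a regular point with an element $X=\diag(t_1,\dots,t_4)\in\fh$ such that $\chi(X)=1$. The matrix $E_{ij}$ has degree $t_i-t_j$. Put $\alpha=t_1-t_2$ and $\beta=t_4-t_3$. The degrees of $e_1,\dots,e_4$ are
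\[
d_1=1-\tfrac{\alpha+\beta}2,\quad d_2=1-\tfrac{\alpha-\beta}2,\quad d_3=1+\tfrac{\alpha-\beta}2,\quad d_4=1+\tfrac{\alpha+\beta}2.
\]
The elements $E_{13},E_{14},E_{23},E_{24}$ of $\fp_+$ have degrees $-d_1,\dots,-d_4$. The degrees on $\fg_0$ are $0,\pm\alpha,\pm\beta$. Since $X$ annihilates $\kappa_u$, the element $\kappa(e_i,e_j)$ has degree $d_i+d_j$. For $d_i\neq0$, \eqref{orb} provides $\Gamma_i\in\fk$ of degree $d_i$ with $T$-component $e_i$.

A change of frame can reverse the sign of $\alpha$ or $\beta$, or exchange the two halves. So we assume $\alpha,\beta\geq0$. The five components of $W^+$ scale under $X$ with weights $2+j\alpha$, $|j|\leq2$, up to an overall sign. Thus $W^+\neq0$ requires $\alpha\in\{1,2\}$, and likewise $W^-\neq0$ requires $\beta\in\{1,2\}$.

We name the halves so that $W^+\neq0$, and so that $\alpha=2$ if this is possible. Then one of the following holds with $\psi\neq0$, where the unlisted $W^+(e_i,e_j)$, $i<j$, vanish:
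\begin{align}
\alpha&=1, & W^+(e_1,e_2)&=\psi E_{12};\label{N}\tag{N}\\
\alpha&=2, & W^+(e_1,e_2)&=\psi(E_{11}-E_{22}),\quad W^+(e_2,e_3)=-W^+(e_1,e_4)=\psi E_{12}.\label{III}\tag{III}
\end{align}
The relative coefficients in \eqref{III} follow from the first Bianchi identity. In case \eqref{N}, we have $W^-=0$ unless $\beta=1$.

\subsection{Non-negative degrees}

\begin{prop}\label{pos}
If $(\alpha,\beta)=(1,1)$, then $[g]$ is locally represented by a metric $g_A$. If $(\alpha,\beta)=(2,0)$, then it is locally represented by a metric $g_B$.
\end{prop}

\begin{proof}
Consider the map $T\to\mathcal G$ that sends a small $\xi$ to the time one flow of $\omega^{-1}(\xi)$ starting at $u$. It provides coordinates near $x$ and, by pullback of the $T$-component of $\omega$, a conformal coframe. The lifted flow of $X$ moves $u$ to $u\exp(\tau X)$, and $X\in\fg_0$. By equivariance of $\omega$, we get $X=\sum d_ix^i\partial_i$ in these coordinates, and the metric $g$ of the coframe satisfies $L_Xg=2g$.

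In both cases $0\leq d_i\leq2$. By Taylor's formula, a smooth function with $Xf=wf$ is a weighted homogeneous polynomial in the coordinates of positive weight. Its coefficients depend smoothly on the coordinates of weight zero, and it vanishes if $w<0$.

A field $Y\in\fk$ of degree $2$ satisfies $[X,Y]=-2Y$ for the bracket of vector fields. So it is a combination of the $\partial_i$ with $d_i=2$, with coefficients of weight zero. Its conformal factor has weight $-2$, so it is a Killing field. We make a linear change of the weight two coordinates, depending on the weight zero ones, that turns the fields $\Gamma_i$ with $d_i=2$ into coordinate fields. The coefficients of $g$ are then independent of the weight two coordinates.

For the weights $(0,0,2,2)$, this says exactly that $g=\vartheta^1dp_1+\vartheta^2dp_2$. For the weights $(0,1,1,2)$, we get
\[
g=c(u)\,du\,dv+a_{ij}(u)\,dy^idy^j+b_{ij}(u)\,y^idy^jdu+h_{ij}(u)\,y^iy^jdu^2.
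\]
We reparametrize $u$ to get $c=1$. A $u$-dependent linear change of $y$ makes $a_{ij}$ constant, and a further $u$-dependent orthogonal one makes $b_{ij}$ symmetric. Replacing $v$ by $v+\frac12b_{ij}y^iy^j$ then gives $g_A$.
\end{proof}

\subsection{Curvature of type N}

\begin{prop}\label{pN}
In case \eqref{N}, $[g]$ is locally represented by a metric $g_A$.
\end{prop}

\begin{proof}
By Proposition \ref{pos} we may assume $\beta\neq1$, so $W^-=0$. Then $\fa$ is spanned by $E_{12},E_{34},E_{43}$ and the trace-free diagonal matrices with first entry $0$. It contains a diagonal element with $\chi=\alpha=\beta=1$. By Lemma \ref{basic}(2) and Proposition \ref{pos}, it is enough to lift each $e_i$ to $\fk\cap(T\oplus\fa)$.

We have
\[
(d_1,d_2,d_3,d_4)=\tfrac12(1-\beta,\ 1+\beta,\ 3-\beta,\ 3+\beta).
\]
The degrees on $\fg/(T\oplus\fa)$ are $-1$, $0$ and the $-d_j$. The numbers $d_2,d_4$ are never among them, and $d_1,d_3$ are not among them unless $\beta\in\{2,3,5\}$. So only these three values remain, and only $e_1$ and $e_3$ need to be lifted.

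For these values, comparison of degrees gives $\Gamma_2=e_2$ and
\[
\Gamma_1=e_1+cE_{23}\ \ (\beta=2),\qquad \Gamma_1=e_1+cE_{21}\ \ (\beta=3),\qquad\Gamma_1=e_1\ \ (\beta=5).
\]
For $\beta=3$, the element $E_{23}$ has degree $0$ and $[E_{23},e_1]=E_{21}$. So we can achieve $c=0$ by moving $u$ along $\exp(\R E_{23})$, which changes neither $X$ nor $W$.

In all three cases $[\Gamma_1,\Gamma_2]=0$. Hence $[\Gamma_1,\Gamma_2]_\kappa=-\psi K$, where $K\in\fh$ has degree $1$ and $\bar K=E_{12}$. We put $\Gamma_3=[\Gamma_1,K]\in\fk$.

\smallskip\noindent$\bullet$ Let $\beta=2$. Then $K=E_{12}$ and $\Gamma_3=e_3-cE_{13}$. The element $[\Gamma_1,\Gamma_3]_\kappa=c\diag(1,1,-2,0)$ must lie in $\fa$, so $c=0$.

\smallskip\noindent$\bullet$ Let $\beta=5$. Then $K=E_{12}+\delta E_{23}$ and $\Gamma_3=e_3-\delta E_{21}$. The element $[K,\Gamma_3]=\delta\diag(-1,2,-1,0)$ must lie in $\fa$, so $\delta=0$.

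\smallskip\noindent$\bullet$ Let $\beta=3$. Then $K=E_{12}+\delta E_{13}$ and $\Gamma_3=e_3+\delta(E_{33}-E_{11})$. We have $\kappa(e_3,e_1)=\kappa(e_3,e_2)=0$, since $\fp_+$ has no elements of degree $-1$ or $2$. So $[\Gamma_3,\cdot\,]_\kappa$ multiplies $\Gamma_1,\Gamma_2,K$ by $2\delta,\delta,-2\delta$. Applying this derivation to $[\Gamma_1,\Gamma_2]_\kappa=-\psi K$ gives $3\delta=-2\delta$, so $\delta=0$.

\smallskip
In each case $\Gamma_1=e_1$ and $\Gamma_3=e_3$, as required.
\end{proof}

\subsection{Curvature of type III}
In case \eqref{III}, the elements of $\fa$ have vanishing $E_{12}$- and $E_{21}$-entries. A diagonal element of $\fa$ has opposite eigenvalues on $e_1$ and $e_2$. The degrees are
\[
(d_1,d_2,d_3,d_4)=(-\tfrac\beta2,\ \tfrac\beta2,\ 2-\tfrac\beta2,\ 2+\tfrac\beta2).
\]

\begin{lem}\label{b04}
In case \eqref{III}, $\beta=0$ or $\beta=4$.
\end{lem}

\begin{proof}
Otherwise all $d_i$ are non-zero, and comparison of degrees gives
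\[
\Gamma_1=e_1+\gamma_1E_{14}+cE_{23},\quad\Gamma_2=e_2+\gamma_2E_{13},\quad\Gamma_3=e_3+L,\quad\Gamma_4=e_4.
\]
Here $c=0$ unless $\beta=2$. The element $L$ is a multiple of $E_{43}$, $E_{13}$ or $E_{21}$ for $\beta=\frac43$, $2$ or $8$, and is zero otherwise.

The brackets $[\Gamma_1,\Gamma_4]_\kappa$ and $[\Gamma_2,\Gamma_3]_\kappa$ lie in $\fh$. Their $E_{12}$-entries are $\gamma_1+\psi$ and $\gamma_2-\psi$, so $\gamma_2=-\gamma_1=\psi$. The bracket $[\Gamma_1,\Gamma_2]_\kappa$ also lies in $\fh$. Its $\fg_0$-component is
\begin{equation}\label{Z}\tag{Z}
Z=\diag(\gamma_1-\gamma_2-\psi,\ \psi,\ \gamma_2,\ -\gamma_1),
\end{equation}
which equals $\psi\diag(-3,1,1,1)$. This element has eigenvalue $4\psi$ on both $e_1$ and $e_2$, so it is not in $\fa$. This is a contradiction.
\end{proof}

\begin{prop}\label{p4}
Suppose $(\alpha,\beta)=(2,4)$. Then $\fh=\R X\oplus\fh_{-4}$, and one of the following holds.
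\begin{enumerate}
\item We have $\fh_{-4}=0$ and $\dim\fk=5$, and $[g]$ is locally represented by $g_C$.
\item We have $\fh_{-4}\neq0$ and $\dim\fk=6$, and $[g]$ is locally represented by $g_D$.
\end{enumerate}
Conversely, $g_C$ and $g_D$ have nowhere vanishing Weyl tensor.
\end{prop}

\begin{proof}
The degrees are $(-2,2,0,4)$, and $W^-=0$. We have $\fh_{\pm2}=0$, since $E_{12},E_{21}\notin\fa$. So the parts of $\fk$ of degrees $-2$ and $2$ are spanned by $\Gamma_1$ and $\Gamma_2$.

Next, $\fh_0=\R X$. Otherwise, taking a hyperbolic part, we find a hyperbolic $A\in\fh_0$ with $\bar A$ diagonal and not in $\R X$. For small $\epsilon\neq0$, a multiple of $X+\epsilon A$ is then hyperbolic with $\chi=1$, $\alpha=2$ and $\beta\notin\{0,4\}$. This contradicts Lemma \ref{b04}.

As before, we move $u$ along $\exp(\R E_{23})$ to remove the $E_{21}$-entry of $\Gamma_1$. Then
\[
\Gamma_1=e_1+\gamma_1E_{14},\qquad\Gamma_2=e_2+\mu E_{12}+\gamma_2E_{13},\qquad\Gamma_4=e_4+\nu E_{43}.
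\]
Modulo $\fp_+$, and with $Z$ as in \eqref{Z}, we compute
\[
[\Gamma_1,\Gamma_4]_\kappa\equiv-\nu e_2+(\gamma_1+\psi)E_{12},\qquad S:=[\Gamma_1,\Gamma_2]_\kappa\equiv\mu e_3+Z.
\]
The first bracket must equal $-\nu\Gamma_2$, so
\[
\gamma_1+\psi=-\mu\nu.
\]
Suppose $\mu=0$. Then $S\in\fh_0=\R X$, and the eigenvalue $-\gamma_1-\psi$ of $Z$ on $e_4$ vanishes. So $Z=0$ and $\psi=0$, a contradiction. Hence $\mu\neq0$.

We have $[\Gamma_2,\Gamma_4]_\kappa=0$ by degree, and the Jacobi identity gives $[S,\Gamma_4]_\kappa=0$. For $i=1,2$ we have $[S,\Gamma_i]_\kappa=s_i\Gamma_i$, and the $T$-components give
\[
s_1=2\gamma_2-\gamma_1+\psi,\qquad s_2=\gamma_2-2\gamma_1+\psi.
\]
Apply the derivation $[S,\cdot\,]_\kappa$ to the relations $S=[\Gamma_1,\Gamma_2]_\kappa$ and $[\Gamma_1,\Gamma_4]_\kappa=-\nu\Gamma_2$. We get $s_2=-s_1$ and $\nu s_1=0$. Eliminating $\gamma_1,\gamma_2$, we obtain
\begin{equation}\label{psi}\tag{Cur}
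\psi=-\tfrac34(s_1+\mu\nu).
\end{equation}
So exactly one of $s_1,\nu$ is non-zero.

Thus $\fm=\langle\Gamma_1,\Gamma_2,S,\Gamma_4\rangle$ is a subalgebra complementary to $\fh$. The conformal class is therefore locally a left-invariant class on a group with Lie algebra $\fm$. By degree, the only non-zero scalar products of the basis vectors are those of $\Gamma_1$ with $\Gamma_4$ and of $\Gamma_2$ with $S$.

If $s_1\neq0$, then $\fm=\slt\oplus\R\Gamma_4$. Rescaling the basis normalizes the brackets, and rescaling the central vector $\Gamma_4$ makes the two scalar products equal. This gives $g_C$.

If $\nu\neq0$, then $\fm$ is the Engel algebra, and again we can normalize the brackets. The maps $(\Gamma_1,\Gamma_2,S,\Gamma_4)\mapsto(\Gamma_1,\lambda\Gamma_2,\lambda S,\lambda\Gamma_4)$ are automorphisms, and they multiply the ratio of the two scalar products by an arbitrary $\lambda\neq0$. This gives $g_D$.

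It remains to find $\fh_{\pm4}$. If $\fh_4\neq0$, then $E_{43}\in\fh$ and $[E_{43},\Gamma_1]=e_2-\gamma_1E_{13}$ equals $\Gamma_2$. This contradicts $\mu\neq0$. If $\fh_{-4}\neq0$, it is spanned by an element $F=E_{34}+\delta E_{24}$, and
\[
[F,\Gamma_2]=e_1+\delta E_{21}-(\gamma_2+\mu\delta)E_{14}
\]
equals $\Gamma_1$. So $\delta=0$ and $\gamma_2=-\gamma_1$. This gives $s_1=s_2$, hence $s_1=0$. Therefore $\fh_{-4}=0$ in the case $s_1\neq0$. In the case $\nu\neq0$, Lemma \ref{exc} gives $\dim\fk\geq6$, so $\fh_{-4}\neq0$.

For the converse, start from $g_C$ or $g_D$. Take the five-dimensional algebra spanned by $X_0$ and the symmetries of the coframe in Section \ref{ex}. The homothety $X_0$ preserves the Levi-Civita connection, so for suitable $u$ it is a diagonal element with $(\alpha,\beta)=(2,4)$. Then $W^-=0$, and $W^+$ has the form \eqref{III}, a priori with $\psi=0$ allowed. The derivation of \eqref{psi} applies to this subalgebra. By the structure equations, $\mu\neq0$ and exactly one of $s_1,\nu$ is non-zero. Hence $\psi\neq0$.
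\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
The interior of $\{W=0\}$ satisfies (1), and together with the regular points it forms an open dense set. The set $U_D$ of points satisfying (3) is open. By Propositions \ref{red} and \ref{p4}, it contains every regular point that has an obstruction. Proposition \ref{crit}, applied to the regular points outside the closure of $U_D$, gives (2) on an open dense subset of these points.

The metric $g_D$ is homogeneous and has $W\neq0$, so all its points are regular. The remaining claims about it follow from Lemma \ref{exc} and Proposition \ref{p4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Each listed metric has, at every point, a homothety that vanishes there with $\chi=1$. For $g_C$ and $g_D$, see Section \ref{ex}. For $g_B$, take the translates of $2\sum p_i\partial_{p_i}$. For $g_A$, take the conjugates of $2v\partial_v+\sum y_i\partial_{y_i}$ under the Heisenberg group of isometries, which is transitive on each hypersurface $u=\mathrm{const}$. So all the listed metrics have essential algebras.

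Conversely, flat structures are represented by $g_A$ with $Q=0$. Among the regular points, let $U$ be the set where $\chi$ is non-zero on the isotropy algebra. This set is open. At a regular point outside its closure, $\fk_x$ is not essential by Lemma \ref{scale} with $c=0$. At a point of $U$, taking a hyperbolic part gives an element $X$ as in Section \ref{types}. In case \eqref{N}, Proposition \ref{pN} gives $g_A$. In case \eqref{III}, Lemma \ref{b04} and Propositions \ref{pos} and \ref{p4} give $g_B$, $g_C$ or $g_D$.

Finally, the conformal algebras of $g_C$ and $g_D$ have dimensions $5$ and $6$. In both cases $\fh=\R X\oplus\fh_{-4}$, so every isotropy element with $\chi=1$ has eigenvalues $-2,0,2,4$ on $T$. The homotheties of $g_A$ and $g_B$ given above have no negative eigenvalue. This proves the last claim.
\end{proof}

\end{document}
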